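\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[KdV limit on polynomial time scales]{The Korteweg-de Vries limit of the Toda lattice on polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

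\begin{abstract}
Koch and Liu proved that, for $H^1$ data, the Toda lattice with mesh $h$ stays within $Ce^{C'T}h^{2/5}$ of a solution of the Korteweg-de Vries (KdV) equation up to time $T$. This bound and its later extensions stop giving information at $T\sim\log(1/h)$. Under the same hypotheses, we replace the exponential by $(1+T)^4$, and we do the same for general Fermi-Pasta-Ulam chains with $L^2$ data. For Schwartz profiles, we show that the Toda lattice follows KdV in the supremum norm for $T=o(h^{-2})$, and that this time scale is optimal. The proofs rest on the log-convexity of the Toda tau function in the initial data. From it we deduce that the KdV flow is Lipschitz on balls of $L^2(\R)$, with a constant that grows at most cubically in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Toda lattice}

An infinite chain of unit masses, coupled to their neighbors through a potential $V$, moves according to the Fermi-Pasta-Ulam (FPU) system
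\begin{equation}\label{FPU}
\ds q_n=p_n,\qquad \ds p_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}),\qquad n\in\Z.
\end{equation}
The choice $V(r)=e^{-r}+r-1$ gives the Toda lattice \cite{Toda}, which is completely integrable \cite{Fla}. Zabusky and Kruskal \cite{ZK} saw that waves of length $h^{-1}$ and amplitude $h^2$ should be governed, in the slow time $t\sim h^3s$, by the Korteweg-de Vries (KdV) equation
\begin{equation}\label{KdV}
\dt u+\dx^3u+6u\dx u=0.
\end{equation}

Schneider and Wayne \cite{SW} justified this for smooth data and bounded $t$, and Khan and Pelinovsky \cite{KP} gained a logarithmic factor in the time interval. Hong, Kwak, and Yang \cite{HKY} treated data in $H^\sigma$, $\sigma>\frac34$, for short times. For the Toda lattice with $H^1$ data, Koch and Liu \cite{KL1} obtained the $L^2$ error bound $Ce^{C'|t|}h^{2/5}$ for all $t$. Two later papers concern general potentials. Koch and Liu \cite{KL2} proved the same bound in $H^{-1}$ for $L^2$ data, and a short-time result for $\sigma>-\frac34$. Hong and Jang \cite{HJ} proved the $L^2$ bound $Ce^{C'|t|}h^{2\sigma/5}$ for $0<\sigma\le1$.

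All these long-time bounds come from Gronwall's inequality or from iterating a local Lipschitz estimate, so they stop at $|t|\sim\log(1/h)$. Longer times are understood near solitary waves \cite{FP} but, to our knowledge, not for general data. In this paper we justify the KdV approximation up to negative powers of $h$. For the Toda lattice with Schwartz profiles, we find the optimal power in the supremum norm.

\subsection{Setup and main results}

In the variables $r_n=-\frac12(q_{n+1}-q_n)$ and $\beta_n=\frac12p_n$, the Toda lattice reads
\begin{equation}\label{toda}
\ds r_n=-(\beta_{n+1}-\beta_n),\qquad \ds\beta_n=-\tfrac12(e^{2r_n}-e^{2r_{n-1}}).
\end{equation}
Following \cite{KL1}, we interlace Flaschka's variables and rescale them to a function on $\R\times h\Z$:
\begin{equation}\label{defg}
\gamma^h(t,2hn):=h^{-2}(e^{r_n(s)}-1),\qquad \gamma^h(t,2hn-h):=h^{-2}\beta_n(s),\qquad s=3h^{-3}t.
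\end{equation}
Let $\E f$ be the function on $\R$ with Fourier support in $[-\frac\pi h,\frac\pi h]$ that interpolates $f\in L^2(h\Z)$. We compare $\gamma^h$ with a solution $u$ of \eqref{KdV}, with data $u_0$, by means of
\[
u^h(t,x):=\E\gamma^h(t,x+6h^{-2}t),\qquad d^h(t,\ld):=\gamma^h(t,\ld)-u(t,\ld-6h^{-2}t).
\]
As in \cite{KL1}, we assume that $\gamma^h_0=\gamma^h(0)$ satisfies
\begin{equation}\label{hyp}
0<h\le1,\qquad \|\gamma_0^h\|_{H^1(h\Z)}\le C_1,\qquad h^{\frac32}\|\gamma_0^h\|_{L^2(h\Z)}\le\tfrac14.
\end{equation}
The norms are defined in Subsection~\ref{SUB:not}, and $\jb t=(1+t^2)^{1/2}$.

\begin{theorem}[Continuum limit of Toda to KdV: polynomial growth]\label{THM:toda}
Assume \eqref{hyp}, $\|u_0\|_{H^1(\R)}\le C_1$, and $\|\E\gamma_0^h-u_0\|_{L^2(\R)}\le C_2h$. There is $C=C(C_1,C_2)$ such that, for all $t\in\R$,
\[
\|u^h(t)-u(t)\|_{L^2(\R)}+\|d^h(t)\|_{L^2(h\Z)}\le C\jb t^4h^{\frac25}.
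\]
\end{theorem}

The hypotheses, the norms, and the power of $h$ are those of \cite[Theorems~1.1 and~1.2]{KL1}. The error now tends to zero for $|t|=o(h^{-1/10})$. Smooth localized profiles can be followed for much longer.

\begin{theorem}[Long-wave limit of Toda to KdV: the optimal time scale]\label{THM:sharp}
Let $u_0\in\Sw(\R)$ and put $\delta:=h^2+\|\gamma_0^h-u_0\|_{L^2(h\Z)}$.

\smallskip\noindent\textup{(i)} Assume \eqref{hyp}. There is $C=C(C_1,u_0)$ such that, for all $t\in\R$,
\[
\|d^h(t)\|_{L^\infty(h\Z)}\le C(\jb t\delta)^{\frac15},\qquad
\|d^h(t)\|_{L^2(h\Z)}^2\le C\big(h+\jb t^{\frac32}\delta\big).
\]

\noindent\textup{(ii)} Let $u_0(x)=\frac12\operatorname{sech}^2(\frac x2)$. There are absolute constants $c,C_1>0$ such that, whenever $h^2\le\nu\le c$, some data satisfying \eqref{hyp} have $\delta\sim\nu$ and $\|d^h(\nu^{-1})\|_{L^\infty(h\Z)}\ge c$.
\end{theorem}

Thus the time of validity in the supremum norm is of order exactly $\delta^{-1}$. For data within $O(h^2)$ of $u_0|_{h\Z}$, the approximation holds in $L^\infty$ for $|t|=o(h^{-2})$ and in $L^2$ for $|t|=o(h^{-4/3})$. In the time of the chain, the first range is $|s|=o(h^{-5})$, compared with $h^{-3}\log(1/h)$ before.

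The lattice need not be integrable for a polynomial bound to hold. Let $V\in C^5(\R)$ satisfy $V(0)=V'(0)=0$ and $V''(0)=V'''(0)=1$. Given a solution of \eqref{FPU}, we set $y^h(t,hn):=h^{-2}(q_{n+1}-q_n)(h^{-3}t)$ and define the two moving profiles
\[
u^h_\pm(t,x):=\tfrac12\big(\E y^h\mp h^2\nabla_h^{-1}\E\dt y^h\big)(t,x\pm h^{-2}t),
\]
where $\nabla_h$ has symbol $\frac{2i}h\sin\frac{h\xi}2$. The limiting equations are\footnote{These are the signs in \cite{HJ}, which result from $V'(r)=r+\frac12r^2+\cdots$. In \cite{KL2} the nonlinear term is printed with the opposite sign. Our argument does not depend on this sign.}
\begin{equation}\label{KdVpm}
\dt u_\pm\pm\tfrac1{24}\dx^3u_\pm\pm\tfrac14\dx(u_\pm^2)=0.
\end{equation}

\begin{theorem}[Continuum limit of FPU to KdV: polynomial growth]\label{THM:FPU}
Let $u_\pm$ solve \eqref{KdVpm}, and suppose that
\begin{equation}\label{hypFPU}
\sum_\pm\big(\|u^h_\pm(0)\|_{L^2}+\|u_\pm(0)\|_{L^2}\big)\le C_1,\qquad
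\sum_\pm\|u^h_\pm(0)-u_\pm(0)\|_{H^{-1}}\le C_2h.
\end{equation}

\noindent\textup{(i)} There are $h_0=h_0(C_1,V)>0$ and $C=C(C_1,C_2,V)$ such that, for $h\le h_0$ and all $t\in\R$,
\[
\|u^h_\pm(t)-u_\pm(t)\|_{H^{-1}(\R)}\le C\jb t^4h^{\frac25}.
\]

\noindent\textup{(ii)} Suppose also that $u_\pm$ do not depend on $h$ and that $u^h_\pm(0)\to u_\pm(0)$ in $L^2(\R)$. If $T_h=o(h^{-1/10})$, then
\[
\lim_{h\to0}\ \sup_{|t|\le T_h}\|u^h_\pm(t)-u_\pm(t)\|_{L^2(\R)}=0.
\]
\end{theorem}

Theorems~\ref{THM:toda} and~\ref{THM:FPU} combine the unit-time estimates of \cite{KL1,KL2} with the following property of the KdV flow $\Phi_t$.

\begin{theorem}[Polynomial stability of KdV]\label{THM:KdV}
There is an absolute constant $C$ such that, if $\|u_0\|_{L^2},\|\tilde u_0\|_{L^2}\le R$, $-1\le\sigma\le0$, and $t\in\R$, then
\[
\|\Phi_tu_0-\Phi_t\tilde u_0\|_{H^\sigma(\R)}\le C(1+R^2|t|)^3\|u_0-\tilde u_0\|_{H^\sigma(\R)}.
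\]
\end{theorem}

No smallness, weighted decay, or spectral condition is required. The mechanism is as follows. The logarithm of the Toda tau function is convex in the initial data. After an affine part is subtracted, it is bounded by a constant times $|s|$ times the Hamiltonian. A bounded convex function is Lipschitz, so we obtain a stability estimate in a weak norm that grows only linearly in time. This estimate survives the KdV limit, and a modified energy upgrades it to $L^2$. For Theorem~\ref{THM:sharp}, we apply the weak estimate on the lattice to an approximate solution with residual $h^4$. Its contribution to the error is $t^2h^4$, which is small precisely when $|t|\ll h^{-2}$.

Two remarks place these results in context.

\begin{remark}\rm
The formula for the Toda tau function as a minor of $e^{sL}$ is classical \cite{Mos,Sym}, and the argument for log-convexity is Kingman's \cite{Kin}. Zhang \cite{Zha} used the same functional and its exterior power representation, with convexity in the time variable, to study global well-posedness. Quastel and Rodriguez \cite{QR} represented a tau function of KP-II as a Feynman-Kac expectation over the Airy line ensemble, and log-convexity in the data is implicit in a formula of that kind. Our contribution is to turn this convexity into long-time stability. For comparison, the sensitivity bounds for the Toda lattice in \cite{IST} grow exponentially inside the light cone.

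The ansatz in Subsection~\ref{SUB:app} is modeled on a truncation of Miwa's change of variables \cite{Miwa}. It is known that the fifth-order KdV flow gives the next correction to FPU dynamics \cite{GPR}. See \cite{BCM} for the difficulty of exploiting such corrections beyond $|s|\sim h^{-3}$.
\end{remark}

\begin{remark}\rm
We do not claim that the exponents $3$ and $4$, or the $L^2$ range in Theorem~\ref{THM:sharp}, are optimal. Some power of $t$ is needed: by Theorem~\ref{THM:sharp}~(ii) with $\nu=h$, convergence can fail at $t=h^{-1}$ under the hypotheses of Theorem~\ref{THM:toda}. We do not treat data below $L^2$, and we do not recover the rate $h^{2\sigma/5}$ of \cite{HJ} for general potentials.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{SEC:pre} collects the unit-time estimates that we quote and a bound for a lattice kernel. Section~\ref{SEC:cvx} contains the convexity argument and the proof of Theorem~\ref{THM:KdV}. Theorems~\ref{THM:toda} and~\ref{THM:FPU} are proved in Subsection~\ref{SUB:dyn}, and Theorem~\ref{THM:sharp} in Subsections~\ref{SUB:app} and~\ref{SUB:sharp}.

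\section{Function spaces and preliminary lemmas}\label{SEC:pre}

\subsection{Notations}\label{SUB:not}

All solutions are real-valued. Constants implicit in $\les$, $\sim$, and $O(\cdot)$ never depend on $h$ or on time. For sequences, $\Delta f_n=f_{n+1}-2f_n+f_{n-1}$. On $h\Z$ we use the norms
\[
\|f\|_{L^2(h\Z)}^2=h\sum_{\ld\in h\Z}|f(\ld)|^2,\qquad
\|f\|_{H^1(h\Z)}^2=\|f\|_{L^2(h\Z)}^2+h^{-2}\|f(\cdot+h)-f\|_{L^2(h\Z)}^2.
\]
The second controls the supremum norm and the H\"older seminorm of order $\frac12$. The map $\E$ preserves $L^2$ norms, and $\|\E f\|_{H^1(\R)}\sim\|f\|_{H^1(h\Z)}$. For $f\in H^1(\R)$, the fundamental theorem of calculus gives $\|f\|_{L^2(h\Z)}\les\|f\|_{L^2}+h\|f'\|_{L^2}$, and
\begin{equation}\label{sample}
\|f\|_{H^1(h\Z)}\les\|f\|_{H^1(\R)},\qquad \|\E(f|_{h\Z})-f\|_{L^2(\R)}\les h\|f\|_{H^1(\R)}.
\end{equation}
For the last bound, note that only the frequencies $|\xi|>\frac\pi h$ of $f$ contribute.

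We fix a smooth even $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The multiplier with symbol $\chi(\xi/N)$ is denoted by $P_N$.

\subsection{Estimates on unit time intervals}

The first lemma is contained in \cite[Propositions~3.4 and~3.5, Theorems~1.1 and~1.2]{KL1}, and the second in \cite[Proposition~1.1, Theorem~1.2~(ii)]{KL2}.

\begin{lemma}\label{LEM:KL1}
Under \eqref{hyp}, the solution is global and $\sup_t\|\gamma^h(t)\|_{H^1(h\Z)}\le C(C_1)$. Under the hypotheses of Theorem~\ref{THM:toda}, for every $T>0$,
\[
\sup_{|t|\le T}\big(\|u^h(t)-u(t)\|_{L^2(\R)}+\|d^h(t)\|_{L^2(h\Z)}\big)\le C(C_1,C_2,T)h^{\frac25}.
\]
\end{lemma}

\begin{lemma}\label{LEM:KL2}
Assume \eqref{hypFPU}, with $h$ small in terms of $C_1$ and $V$. Then the FPU solution is global, $\sup_t\|u_\pm^h(t)\|_{L^2}\les C_1$, and
\[
\sup_{|t|\le1}\|u^h_\pm(t)-u_\pm(t)\|_{H^{-1}}\le C(C_1,C_2,V)h^{\frac25}.
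\]
\end{lemma}

The KdV flow is global on $H^k(\R)$ for every integer $k\ge0$, depends smoothly on the data, and conserves the $L^2$ norm \cite{Bou,KPV96}. Its derivative is the solution operator of
\begin{equation}\label{lin}
\dt v+\dx^3v+6\dx(uv)=0.
\end{equation}

\begin{lemma}\label{LEM:loc}
There is $\eps_0>0$ with the following property. Let $u,v\in C(\R;H^\infty)$ solve \eqref{KdV} and \eqref{lin}, with $\|u_0\|_{L^2}\le\eps\le\eps_0$. Then, for $I=[t_0,t_0+1]$ and $N\ge1$,
\[
\|u\|_{L^4_IL^\infty_x}\les\eps,\qquad
\|\dx v\|_{L^\infty_xL^2_I}+N\|\dx^{-1}(1-P_N)v\|_{L^4_IL^\infty_x}\les\|v(t_0)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{X^b}=\|e^{t\dx^3}f\|_{H^b_tL^2_x}$. By \cite{KPV96}, there is $b\in(\frac12,1)$ with $\|\dx(fg)\|_{X^{b-1}}\les\|f\|_{X^b}\|g\|_{X^b}$. The usual contraction argument gives $\|u\|_{X^b_I}\les\eps$ and $\|v\|_{X^b_I}\les\|v(t_0)\|_{L^2}+\eps\|v\|_{X^b_I}$, and the last term can be absorbed. The Strichartz and local smoothing estimates \cite{KPV91} transfer to
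\[
\big\||\dx|^{\frac14}f\big\|_{L^4_IL^\infty_x}+\|\dx f\|_{L^\infty_xL^2_I}\les\|f\|_{X^b_I}.
\]
The claims follow, with Bernstein's inequality used for $P_1u$.
\end{proof}

\subsection{The linear lattice propagator}

The convolution kernel of $\sin(s\sqrt{-\Delta})/\sqrt{-\Delta}$ on $\Z$ is
\[
K_n(s)=\frac1\pi\int_0^{\pi/2}\frac{\sin(2s\sin\theta)\cos(2n\theta)}{\sin\theta}\,d\theta.
\]

\begin{lemma}\label{LEM:K}
We have $|K_n(s)|\les1$, uniformly in $n\in\Z$ and $s\in\R$.
\end{lemma}

\begin{proof}
Since $\frac1{\sin\theta}-\frac1\theta$ is bounded, it suffices to bound $\int_0^{\pi/2}\theta^{-1}\sin\phi(\theta)\,d\theta$ for $\phi=2s\sin\theta\pm2n\theta$. Let $\theta_0=\min(|s|^{-1/3},\frac\pi2)$. On $[0,\theta_0]$ we have $|\phi(\theta)-\phi'(0)\theta|\le|s|\theta^3$, so this part is a sine integral plus $O(1)$. On $[2^j\theta_0,2^{j+1}\theta_0]\cap[0,\frac\pi2]$, $j\ge0$, we have $|\phi''|\gtrsim2^j\theta_0|s|$. Van der Corput's lemma bounds this part by $C2^{-3j/2}$.
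\end{proof}

\section{Convexity and polynomial stability}\label{SEC:cvx}

\subsection{Convexity for the Toda lattice}

Put $z(2n)=r_n$ and $z(2n-1)=\beta_n$, and write \eqref{toda} as $\ds z=X(z)$. The vector field $X$ is smooth on $\ell^2(\Z)$ and conserves
\[
H(z)=\sum_n\big(\beta_n^2+W(r_n)\big),\qquad W(r)=\tfrac12(e^{2r}-1-2r)\gtrsim\min(r^2,|r|).
\]
It therefore has a smooth global flow $\Psi_s$ on $\ell^2$. The linearization at $0$ is $\ds z(m)=z(m-1)-z(m+1)$, whose flow $\Psi^0_s$ is unitary.

\begin{lemma}\label{LEM:cvx}
For every $n\in\Z$ and $s\in\R$, the integral $\int_0^s(s-s')e^{2r_n(s')}ds'$ is a convex function of the initial data $z_0\in\ell^2(\Z)$.
\end{lemma}

\begin{proof}
Changing the signs of $s$ and $\beta$ preserves \eqref{toda}, so we may take $s\ge0$. The variables $a_j=e^{r_j}$ and $b_j=-2\beta_j$ satisfy
\begin{equation}\label{ab}
\ds a_j=\tfrac12a_j(b_{j+1}-b_j),\qquad \ds b_j=a_j^2-a_{j-1}^2.
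\end{equation}

We first treat a finite lattice. Fix $N>|n|$. Keep the initial values of $b_j$ for $|j|\le N$ and of $a_j$ for $-N\le j<N$, and replace all others by $0$. The latter remain zero under \eqref{ab}. Let $G$ be the matrix indexed by $\{-N,\dots,N\}$ with $G_{jj}=\frac12b_j$, $G_{j,j+1}=a_j$, and all other entries zero. With $L=G+G^T$, the system \eqref{ab} says $\ds L=GL-LG$.

Let $\ds Y=GY$ and $Y(0)=1$. Then $Y$ is upper triangular, $L(s)Y=YL(0)$, and $\ds(Y^TY)=Y^TLY=Y^TYL(0)$. Hence $Y^TY=e^{sL(0)}$. The principal minor $\tau_n(s)$ of $e^{sL(0)}$ with indices in $J_0=\{-N,\dots,n\}$ therefore equals $\prod_{j\le n}Y_{jj}^2=\exp\int_0^s\sum_{j\le n}b_j\,ds'$. Since $\ds\sum_{j\le n}b_j=a_n^2$, we obtain
\begin{equation}\label{tau}
\log\tau_n(s)=s\sum_{j\le n}b_j(0)+\int_0^s(s-s')a_n(s')^2ds'.
\end{equation}

Now let $L(0)$ act as a derivation on the exterior power of order $|J_0|$, with its standard basis $e_J$. Write this action as $\mathbf A+\mathbf B$, where $\mathbf B$ is diagonal with entries $\sum_{j\in J}b_j(0)$. The matrix $\mathbf A$ moves one index of $J$ to a vacant neighboring site. Such a move preserves the order of the indices, so every entry of $\mathbf A$ is either $0$ or some $e^{r_j(0)}$. By the Lie product formula,
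\[
\tau_n(s)=\big(e^{s(\mathbf A+\mathbf B)}\big)_{J_0J_0}
=\lim_{k\to\infty}\Big(\big[(1+\tfrac sk\mathbf A)e^{\frac sk\mathbf B}\big]^k\Big)_{J_0J_0}.
\]
For each $k$, the last entry is a finite positive combination of exponentials of linear functions of $z_0$. Its logarithm is convex by H\"older's inequality. So $\log\tau_n(s)$ is convex in $z_0$, and so is the integral in \eqref{tau}.

Finally, let $N\to\infty$. The truncated solutions are bounded uniformly in $N$ and $s$, because $\|L(s)\|=\|L(0)\|$. The full solution is bounded as well. On uniformly bounded sequences, the right side of \eqref{ab} is Lipschitz in the norm $\sum_je^{-|j|}(|a_j|+|b_j|)$, and the truncated data converge in this norm. By Gronwall's inequality, the truncated $a_n$ converge to $e^{r_n}$ locally uniformly in time. Convexity passes to the limit.
\end{proof}

\begin{proposition}\label{PROP:F}
There are smooth functions $F_n(s;\cdot)$ on $\ell^2(\Z)$ such that
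\begin{equation}\label{dec}
(\Psi_sz_0)(2n)=(\Psi^0_sz_0)(2n)+\Delta F_n(s;z_0)
\end{equation}
and, whenever $\|z_0\|_{\ell^2},\|\tilde z_0\|_{\ell^2}\le\rho\le1$,
\begin{equation}\label{Flip}
\sup_n|F_n(s;z_0)-F_n(s;\tilde z_0)|\les|s|\,\rho\,\|z_0-\tilde z_0\|_{\ell^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $r^0_n(s)=(\Psi_s^0z_0)(2n)$ and define
\[
F_n(s;z_0):=\int_0^s(s-s')\big(\tfrac12(e^{2r_n(s')}-1)-r^0_n(s')\big)ds'.
\]
We have $\ds^2r=\frac12\Delta(e^{2r}-1)$ and $\ds^2r^0=\Delta r^0$, with the same Cauchy data. Thus $r-r^0=\Delta F$, which is \eqref{dec}. It follows that $\ds^2F=\Delta F+W(r)$, with zero Cauchy data. By Lemma~\ref{LEM:K} and $W\ge0$,
\[
|F_n(s;z_0)|=\Big|\int_0^s\sum_jK_{n-j}(s-s')W(r_j(s'))\,ds'\Big|\les|s|H(z_0).
\]
So $|F_n(s;\cdot)|\le B:=C|s|\rho^2$ on the ball of radius $2\rho$.

Since $r^0$ is linear in $z_0$, Lemma~\ref{LEM:cvx} shows that $F_n(s;\cdot)$ is convex. Prolong the segment from $\tilde z_0$ to $z_0$ by the length $\rho$. It stays in the ball of radius $2\rho$, and convexity along it gives $F_n(s;z_0)-F_n(s;\tilde z_0)\le2B\rho^{-1}\|z_0-\tilde z_0\|_{\ell^2}$. Exchanging $z_0$ and $\tilde z_0$ proves \eqref{Flip}.
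\end{proof}

We also need a version for approximate solutions.

\begin{lemma}\label{LEM:forced}
Let $I$ be the interval with endpoints $0$ and $s$. Let $Z\in C^1(I;\ell^2)$ and $z_0\in\ell^2$ both have $\ell^2$ norm at most $\rho\le\frac12$, and put
\[
D=\|Z(0)-z_0\|_{\ell^2}+\int_I\|\ds Z-X(Z)\|_{\ell^2}\,ds'.
\]
Then $(Z(s)-\Psi_sz_0)(2n)=g_n+\Delta\phi_n$, where $\|g\|_{\ell^2}\le D$ and $\|\phi\|_{\ell^\infty}\les|s|\rho D$.
\end{lemma}

\begin{proof}
Differentiating $\Psi_{s-s'}(Z(s'))$ in $s'$ gives
\[
Z(s)-\Psi_sz_0=\Psi_s(Z(0))-\Psi_sz_0+\int_0^sd\Psi_{s-s'}(Z(s'))\big[(\ds Z-X(Z))(s')\big]ds'.
\]
Insert \eqref{dec}. The terms containing $\Psi^0$ form $g$, and those containing $F$ form $\Delta\phi$. The bounds follow from unitarity and from \eqref{Flip} on the ball of radius $2\rho$.
\end{proof}

\subsection{A weak bound for the linearized KdV flow}

\begin{proposition}\label{PROP:weak}
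Let $u,v$ solve \eqref{KdV} and \eqref{lin} with data $u_0,v_0\in\Sw(\R)$. For all $k\in\Sw(\R)$ and $t\in\R$,
\begin{equation}\label{weak}
\|k*v(t)\|_{L^\infty}\les\big(\|k\|_{L^2}+|t|\,\|u_0\|_{L^2}\|k''\|_{L^1}\big)\|v_0\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and $\psi\in\Sw$, and let $\mathcal N_t=\Phi_t-e^{-t\dx^3}$. By \eqref{sample}, Lemma~\ref{LEM:KL1} applies to $\gamma_0^h=u_0|_{h\Z}$ for small $h$. The corresponding unscaled data $z_0^h$ satisfy $\|z_0^h-h^2u_0(h\,\cdot)\|_{\ell^2}=O(h^{7/2})$. Put $s=3h^{-3}t$ and $x_n=2hn-6h^{-2}t$. By Lemma~\ref{LEM:KL1} and \eqref{defg},
\[
2h\sum_n\psi(x_n)\,h^{-2}(\Psi_sz_0^h)(2n)\longrightarrow\int\psi\,\Phi_tu_0\,dx\qquad\text{as }h\to0.
\]
The same holds with $\Psi^0_s$ and $e^{-t\dx^3}$ in place of $\Psi_s$ and $\Phi_t$. Indeed, in the moving frame $\Psi_s^0$ has the symbol $e^{-6ih^{-3}t(\sin h\xi-h\xi)}$, which converges pointwise to $e^{it\xi^3}$. Subtracting, using \eqref{dec}, and summing by parts, we get
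\[
\int\psi\,\mathcal N_tu_0\,dx=\lim_{h\to0}2h\sum_nF_n(s;z_0^h)\,h^{-2}\Delta[\psi(x_n)].
\]
Note that $h\sum_n|h^{-2}\Delta[\psi(x_n)]|\les\|\psi''\|_{L^1}$.

Apply this to two Schwartz functions $u_0,\tilde u_0$ with $L^2$ norms at most $R$, and use \eqref{Flip} with $\rho=2h^{3/2}R$. Since $h^{-3/2}\|z_0^h-\tilde z_0^h\|_{\ell^2}\to\|u_0-\tilde u_0\|_{L^2}$, the powers of $h$ cancel, and
\[
\Big|\int\psi\,(\mathcal N_tu_0-\mathcal N_t\tilde u_0)\,dx\Big|\le C|t|R\,\|\psi''\|_{L^1}\|u_0-\tilde u_0\|_{L^2}
\]
with an absolute constant $C$. Take $\tilde u_0=u_0+\theta v_0$ and $\psi=k(x-\cdot)$, divide by $\theta$, and let $\theta\to0$. The remaining term $k*e^{-t\dx^3}v_0$ is bounded by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Polynomial bound in $L^2$}

\begin{proposition}\label{PROP:L2}
Let $u,v$ be as in Proposition~\ref{PROP:weak}. Then
\[
\|v(t)\|_{L^2}\les\big(1+\|u_0\|_{L^2}^2|t|\big)^3\|v_0\|_{L^2}.
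\]
\end{proposition}

\begin{proof}
The claim is invariant under the scaling $u\mapsto\kappa^2u(\kappa^3t,\kappa x)$ and under $(t,x)\mapsto(-t,-x)$. So we may assume that $\|u_0\|_{L^2}=\eps$ is a small absolute constant and that $\|v_0\|_{L^2}=1$. For an integer $T\ge1$, let $M=\sup_{0\le t\le T}\|v(t)\|_{L^2}\in[1,\infty)$. We must show that $M\les T^3$.

\smallskip\noindent\emph{Step 1: decomposition.} Let $\mu=T^{-1/3}$ and write $v=\ell+w_x$, where
\[
\ell=P_\mu v,\qquad w=w_1+w_2,\qquad w_1=\dx^{-1}(P_T-P_\mu)v,\qquad w_2=\dx^{-1}(1-P_T)v.
\]
We apply \eqref{weak} to the kernels of $P_\mu$, $\dx P_\mu$, and $\dx^{-1}(P_T-P_\mu)$. On $[0,T]$ this gives
\begin{equation}\label{sup}
\begin{gathered}
\|\ell\|_{L^\infty}\les\mu^{\frac12}+T\mu^2\les\mu^{-1},\qquad
\|\ell_x\|_{L^\infty}\les\mu^{\frac32}+T\mu^3\les1,\\
\|w_1\|_{L^\infty}\les\mu^{-\frac12}+T(T+\mu)\les T^2.
\end{gathered}
\end{equation}
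On the Fourier side, we see that $\|w_x\|_{L^2}\le M$, $\|w\|_{L^2}\le T^{1/3}M$, and $\|w_2\|_{L^\infty}\les T^{-1/2}M$. Hence
\begin{equation}\label{bdry}
\Big|\int uw^2dx\Big|\le\eps\|w\|_{L^2}\|w\|_{L^\infty}\les T^3M+\eps M^2.
\end{equation}

\smallskip\noindent\emph{Step 2: low frequencies.} We have $\ell_t+\ell_{xxx}=-6\dx P_\mu(uv)$. So
\[
\Big|\frac d{dt}\|\ell\|_{L^2}^2\Big|\les\|\ell_x\|_{L^\infty}\|uv\|_{L^1}\les M,
\]
and $\|\ell\|_{L^2}^2\les TM$ on $[0,T]$. The same equation, Bernstein's inequality, and \eqref{sup} give
\[
\|\ell\,\ell_t\|_{L^1}\les\|\ell\|_{L^2}^2+\mu\|\ell\|_{L^\infty}\|uv\|_{L^1}\les TM.
\]
For each unit interval $I=[t_0,t_0+1]\subset[0,T]$, it follows that
\begin{equation}\label{max}
\|\ell\|_{L^2_xL^\infty_I}^2\le\|\ell(t_0)\|_{L^2}^2+2\int_I\|\ell\,\ell_t\|_{L^1}dt\les TM.
\end{equation}

\smallskip\noindent\emph{Step 3: modified energy.} From \eqref{lin} and $v^2=w_x^2+2\ell v-\ell^2$, we get
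\[
\frac d{dt}\int v^2=-6\int u_xv^2=-6\int u_xw_x^2+12\int u(\ell_xw_x+\ell v_x).
\]
From \eqref{KdV} and $w_t+w_{xxx}=-6(1-P_\mu)(uv)$, we get
\[
\frac d{dt}\int uw^2=-3\int u_xw_x^2+6\int u^2ww_x-12\int uw\,(1-P_\mu)(uv).
\]
Thus $E=\int(v^2-2uw^2)\,dx$ satisfies
\[
\frac{dE}{dt}=12\int u\ell_xw_x+12\int u\ell v_x+12\int uw\big(2(1-P_\mu)(uv)-uw_x\big)=:\mathrm I_1+\mathrm I_2+\mathrm I_3.
\]
By \eqref{sup}, $|\mathrm I_1|\les M$. By \eqref{max} and Lemma~\ref{LEM:loc},
\[
\int_I|\mathrm I_2|\,dt\les\|u\|_{L^2_IL^2_x}\|\ell\|_{L^2_xL^\infty_I}\|v_x\|_{L^\infty_xL^2_I}\les T^{\frac12}M^{\frac32}.
\]
Finally, $|\mathrm I_3|\les\eps M\|u\|_{L^\infty}\|w\|_{L^\infty}$, so \eqref{sup} and Lemma~\ref{LEM:loc} give
\[
\int_I|\mathrm I_3|\,dt\les\eps^2M\big(T^2+T^{-1}M\big).
\]
Summing over $T$ unit intervals and using \eqref{bdry} at both endpoints, we arrive at
\[
M^2\le1+C\big(T^3M+T^{\frac32}M^{\frac32}+\eps M^2\big),
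\]
with $C$ independent of $\eps$. If $C\eps\le\frac12$, this implies $M\les T^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:KdV}]
Let $u$ be a Schwartz solution with $\|u_0\|_{L^2}\le R$, and let $S(t,t')$ be the propagator of \eqref{lin} from time $t'$ to time $t$. By Proposition~\ref{PROP:L2}, both $S(t,0)$ and $S(0,t)$ have norm at most $A:=C(1+R^2|t|)^3$ on $L^2$.

The adjoint equation of \eqref{lin} is $\phi_t+\phi_{xxx}+6u\phi_x=0$. If $\phi$ solves it, then $\phi_x$ solves \eqref{lin}. Hence $\dx S(t,0)^*=S(0,t)\dx$, and $S(t,0)^*$ has norm at most $A$ on $H^1$. By duality and interpolation, $S(t,0)$ has norm at most $A$ on $H^\sigma$ for $-1\le\sigma\le0$.

For Schwartz data, the theorem follows by integrating the derivative of $\Phi_t$ along the segment from $\tilde u_0$ to $u_0$, which lies in the $L^2$ ball of radius $R$. The general case follows by density.
\end{proof}

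\section{Continuum limits and long-wave limit}

\subsection{Convergence with polynomial growth}\label{SUB:dyn}

\begin{lemma}\label{LEM:tel}
Let $-1\le\sigma\le0$. Suppose that $u_0$ and all $y(t)$, $t\in\R$, lie in the $L^2$ ball of radius $R$, and that $\|y(t+t')-\Phi_{t'}y(t)\|_{H^\sigma}\le\eta$ for $t\in\R$ and $|t'|\le1$. Then
\[
\|y(t)-\Phi_tu_0\|_{H^\sigma}\le C(R)\jb t^3\big(\|y(0)-u_0\|_{H^\sigma}+\jb t\eta\big).
\]
\end{lemma}

\begin{proof}
Let $J=\lfloor|t|\rfloor+1$ and $t_j=jt/J$. Apply Theorem~\ref{THM:KdV} to each difference in
\[
y(t)-\Phi_tu_0=\big(\Phi_ty(0)-\Phi_tu_0\big)+\sum_{j=1}^J\big(\Phi_{t-t_j}y(t_j)-\Phi_{t-t_j}\Phi_{t/J}\,y(t_{j-1})\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:toda}]
By Lemma~\ref{LEM:KL1}, $\gamma^h(t)$ is bounded in $H^1(h\Z)$. By conservation of mass and energy, $u(t)$ is bounded in $H^1(\R)$. So we may assume that $h$ is small in terms of $C_1$. Then every $\gamma^h(t)$ satisfies \eqref{hyp}, with a larger constant in place of $C_1$.

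Apply Lemma~\ref{LEM:KL1} with $T=1$, lattice data $\gamma^h(t)$, and KdV data $\E\gamma^h(t)$. Since $\Phi$ commutes with translations, we get
\[
\|u^h(t+t')-\Phi_{t'}u^h(t)\|_{L^2}\les h^{\frac25}\qquad\text{for }t\in\R,\ |t'|\le1.
\]
Lemma~\ref{LEM:tel} with $\sigma=0$ gives the bound for $u^h-u$. The bound for $d^h$ follows, because $\|d^h(t)\|_{L^2(h\Z)}\le\|u^h(t)-u(t)\|_{L^2}+Ch$ by \eqref{sample}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:FPU}]
(i) The solutions of \eqref{KdVpm} are the functions $\frac12u(\pm\frac t{24},x)$ with $u$ solving \eqref{KdV}. So Theorem~\ref{THM:KdV} and Lemma~\ref{LEM:tel} hold for these flows too. For small $h$, the uniform $L^2$ bound in Lemma~\ref{LEM:KL2} allows us to restart that lemma at any time, with the current profiles as KdV data. By translation invariance, $y=u^h_\pm$ satisfies the hypothesis of Lemma~\ref{LEM:tel} with $\sigma=-1$ and $\eta=Ch^{2/5}$. This proves (i).

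(ii) The conserved FPU Hamiltonian, multiplied by $h^{-3}$, is
\[
\tfrac12\|h^2\nabla_h^{-1}\E\dt y^h\|_{L^2}^2+h\sum_{\ld\in h\Z}h^{-4}V(h^2y^h)=\sum_\pm\|u^h_\pm(t)\|_{L^2}^2+O(h^{\frac32}).
\]
Here we used $h^2|y^h|\le h^{3/2}\|y^h\|_{L^2(h\Z)}$. Hence $\sum_\pm(\|u^h_\pm(t)\|_{L^2}^2-\|u_\pm(t)\|_{L^2}^2)\to0$ uniformly in $t$. By (i), for $|t|\le T_h$ and $N\ge1$,
\begin{align*}
\sum_\pm\|u^h_\pm-u_\pm\|_{L^2}^2&=o(1)-2\sum_\pm\int(u^h_\pm-u_\pm)u_\pm\,dx\\
&\les o(1)+N\jb{T_h}^4h^{\frac25}+\sum_\pm\sup_{t\in\R}\|(1-P_N)u_\pm(t)\|_{L^2}.
\end{align*}

It remains to see that the last term tends to $0$ as $N\to\infty$. For large $\kappa$, the perturbation determinant of Killip, Vi\c{s}an, and Zhang \cite{KVZ} provides a conserved quantity for \eqref{KdV} of the form
\[
8\kappa^3\alpha(\kappa;u)=\|2\kappa(4\kappa^2-\dx^2)^{-\frac12}u\|_{L^2}^2+O\big(\kappa^{-\frac32}\|u\|_{L^2}^3\big).
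\]
Subtracting it from $\|u\|_{L^2}^2$, we find that $\|\dx(4\kappa^2-\dx^2)^{-1/2}u(t)\|_{L^2}^2$ is constant in time up to $O(\kappa^{-3/2})$. At $t=0$ it tends to $0$ as $\kappa\to\infty$. At all times it controls $\|(1-P_\kappa)u(t)\|_{L^2}^2$. This completes the proof.
\end{proof}

\subsection{A second-order approximate solution}\label{SUB:app}

From now on $u_0\in\Sw(\R)$ is fixed, and constants may depend on $u_0$ and $C_1$. We write $\partial_1,\partial_3,\partial_5$ for the derivatives in $x,t_3,t_5$. Let $U(x,t_3,t_5)$ solve
\begin{gather*}
\partial_3U=\partial_1j_3,\qquad\partial_5U=\partial_1j_5,\qquad U(x,0,0)=u_0(x),\\
j_3=U_{xx}+3U^2,\qquad j_5=U_{xxxx}+10UU_{xx}+5U_x^2+10U^3,
\end{gather*}
so that $u(t,x)=U(x,-t,0)$. We use the classical facts that these two flows of the KdV hierarchy are global on $\Sw(\R)$, commute, and share the local conservation laws of KdV; see \cite{Lax,Saut,BKV}. In particular, $U$ is bounded in every $H^k(\R)$, uniformly in $(t_3,t_5)$.

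Let $\PP$ be the set of polynomials in $U,U_x,U_{xx},\dots$ without constant term. It is closed under $\partial_1$, $\partial_3$, and $\partial_5$.

\begin{lemma}\label{LEM:wt}
Let $g\in\PP$ and $K\ge1$. If $\Lambda\ge1$ and $|t_3|,|t_5|\le\Lambda$, then
\[
\|\jb{x/\Lambda}^Kg\|_{L^2_x\cap L^\infty_x}\le C(g,K).
\]
\end{lemma}

\begin{proof}
Let $\omega=\jb{x/\Lambda}$ and $j\ge0$. Choose $k>j$ with $K(1-\frac jk)\ge K-\frac12$. On each unit interval $J$, the weight $\omega$ is comparable to a constant, and $\|\dx^jU\|_{L^2(J)}\les\|U\|_{L^2(J)}^{1-j/k}\|U\|_{H^k(J)}^{j/k}$. Young's inequality and summation over $J$ give
\begin{equation}\label{interp}
\|\omega^{K-\frac12}\dx^jU\|_{L^2}\les\|\omega^KU\|_{L^2}+1.
\end{equation}
For $i=3,5$ we have $\partial_i(U^2)=\dx Q_i$, where $Q_i\in\PP$ has no linear terms. Since $|\omega'|\le\Lambda^{-1}$, integration by parts and \eqref{interp} yield
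\[
\big|\partial_i\|\omega^KU\|_{L^2}^2\big|\les\Lambda^{-1}\int\omega^{2K-1}|Q_i|\,dx\les\Lambda^{-1}\big(\|\omega^KU\|_{L^2}^2+1\big).
\]
Gronwall's inequality, first in $t_3$ and then in $t_5$, gives $\|\omega^KU\|_{L^2}\les1$. As $K$ is arbitrary, \eqref{interp} and Sobolev embedding finish the proof.
\end{proof}

\begin{proposition}\label{PROP:app}
For small $h$ there is $Z\in C^1([-3h^{-5},3h^{-5}];\ell^2(\Z))$ such that, with $s=3h^{-3}t$,
\begin{gather}
\|Z(s)\|_{\ell^2}\les h^{\frac32},\qquad\|\ds Z-X(Z)\|_{\ell^2}\les h^{\frac{17}2},\label{app1}\\
\sup_m|h^{-2}Z(s,m)-u(t,hm-6h^{-2}t)|\les h^2\jb t,\qquad\|Z(0)-h^2u_0(h\,\cdot)\|_{\ell^2}\les h^{\frac72}.\label{app2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the ansatz.} Let $f=\frac12\int_x^\infty(y-x)U(y,t_3,t_5)\,dy$. Then $2\partial_if=-\int_x^\infty j_i\,dy$ for $i=3,5$. Up to $x$-derivatives, $j_3$ and $j_5$ are multiples of the mass and energy densities, which both flows conserve locally. So all second derivatives of $f$ belong to $\PP$. Explicitly,
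\begin{gather*}
2\partial_1^2f=U,\qquad2\partial_1\partial_3f=j_3,\qquad2\partial_1\partial_5f=j_5,\\
2\partial_3^2f=j_{33}:=U_{xxxx}+12UU_{xx}+3U_x^2+12U^3.
\end{gather*}
For $(s,m)\in\R^2$, let $t=\frac13h^3s$ and $x=h(m-2s)$. For a function $g$ of $(x,t_3,t_5)$, put
\[
g^h:=g\big(x,\tfrac1{12}h^2x-t,-\tfrac3{10}h^2t\big).
\]
When $g^h$ is viewed as a function of $(s,m)$, the derivatives act on $g$ by
\begin{equation}\label{chain}
\partial_m=h\partial_1+\tfrac1{12}h^3\partial_3,\qquad\ds=-2h\partial_1-\tfrac12h^3\partial_3-\tfrac1{10}h^5\partial_5.
\end{equation}
Define
\begin{equation}\label{rb}
\begin{aligned}
\mathsf r(m)&=\tfrac12\big(f^h(m+2)-2f^h(m)+f^h(m-2)\big),\\
\mathsf b(m)&=-\tfrac12\ds\big(f^h(m+1)-f^h(m-1)\big),
\end{aligned}
\end{equation}
and $\mathsf e=e^{2\mathsf r}-1-\ds^2f^h$. These functions satisfy the exact identities
\begin{equation}\label{res}
\begin{aligned}
\ds\mathsf r(m)+\mathsf b(m+1)-\mathsf b(m-1)&=0,\\
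\ds\mathsf b(m)+\tfrac12\big(e^{2\mathsf r(m+1)}-e^{2\mathsf r(m-1)}\big)&=\tfrac12\big(\mathsf e(m+1)-\mathsf e(m-1)\big).
\end{aligned}
\end{equation}
We set $Z=\chi(h^3x)\mathsf r$ for even $m$ and $Z=\chi(h^3x)\mathsf b$ for odd $m$.

\smallskip\noindent\emph{Step 2: bounds for $g^h$.} Let $g\in\PP$, $|t|\le h^{-2}$, and $x\in\Omega:=[-3h^{-3},3h^{-3}]$. Then $h^2|x|\les|x|^{1/3}$. So $\Lambda=\jb t+h^2|x|$ satisfies $\jb{x/\Lambda}\gtrsim\jb{x/\jb t}^{2/3}$, and Lemma~\ref{LEM:wt} gives, for every $K$,
\begin{equation}\label{ptw}
|g(x,t_3,t_5)|\les\jb{x/\jb t}^{-K}\qquad\text{if }|t_3|,|t_5|\le|t|+h^2|x|.
\end{equation}

Next, cover $\Omega$ by the intervals $J_i=[ih^{-2},(i+1)h^{-2}]$ that meet it. For $x\in J_i$, the time $\frac1{12}h^2x-t$ lies in an interval $I_i\subset[-2h^{-2},2h^{-2}]$ of length $\frac1{12}$. Sobolev embedding in $t_3$ and Lemma~\ref{LEM:wt} with $\Lambda=2h^{-2}$ give
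\[
\int_{J_i}|g^h|^2dx\les\int_{I_i}\int_{J_i}\big(|g|^2+|\partial_3g|^2\big)(x,t_3,-\tfrac3{10}h^2t)\,dx\,dt_3\les\jb i^{-2}.
\]
Summing over $i$, and treating derivatives by \eqref{chain}, we get $\|g^h\|_{H^2_x(\Omega)}\les1$.

Write $\OO(h^a)$ for a function whose $H^2_x$ norm on $\{|x|\le\frac52h^{-3}\}$ is $O(h^a)$, uniformly for $|t|\le h^{-2}$. By \eqref{chain} and the last bound, every derivative of $f^h$ of order $a\ge2$ in $(s,m)$ is $\OO(h^a)$. So are its translates by at most $2$ in $m$.

\smallskip\noindent\emph{Step 3: the residual.} Taylor's formula with integral remainder gives
\[
2\mathsf r=\big(4\partial_m^2+\tfrac43\partial_m^4+\tfrac8{45}\partial_m^6\big)f^h+\OO(h^8).
\]
Inserting \eqref{chain}, and omitting the superscript $h$ on elements of $\PP$, we find
\begin{align*}
2\mathsf r&=2h^2U+h^4(U_{xx}+U^2)+h^6\big(\tfrac1{72}j_{33}+\tfrac29\partial_1^2j_3+\tfrac4{45}U_{xxxx}\big)+\OO(h^8),\\
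\ds^2f^h&=2h^2U+h^4j_3+h^6\big(\tfrac18j_{33}+\tfrac15j_5\big)+\OO(h^8).
\end{align*}
Since $H^2$ is an algebra, we may expand the exponential in $\mathsf e$. The terms of order $h^2$ cancel. The coefficient of $h^4$ is $U_{xx}+3U^2-j_3=0$. The coefficient of $h^6$ is
\[
-\tfrac19j_{33}+\tfrac29\partial_1^2j_3+\tfrac4{45}U_{xxxx}+2UU_{xx}+\tfrac{10}3U^3-\tfrac15j_5.
\]
It vanishes too, because the first five terms add up to $\frac15U_{xxxx}+2UU_{xx}+U_x^2+2U^3$. Thus $\mathsf e=\OO(h^8)$.

The right side of \eqref{res} is therefore $O(h^9)$ in $H^1_x$ on $\{|x|\le h^{-3}\}$. By sampling, $\ds Z-X(Z)$ is $O(h^{17/2})$ in $\ell^2$ on the sites with $|x|\le\frac12h^{-3}$. It is nonzero on only $O(h^{-4})$ other sites. At these sites and their neighbors, \eqref{ptw} shows that $Z$ and $\ds Z$ are $O(h^K)$ for every $K$. This proves the second bound in \eqref{app1}.

\smallskip\noindent\emph{Step 4: comparison with $u$.} By Taylor's formula and \eqref{chain}, both $\mathsf r$ and $\mathsf b$ equal $h^2U^h+\OO(h^4)$. This gives the first bound in \eqref{app1}. The mean value theorem and \eqref{ptw}, applied to $\partial_3U$ and $\partial_5U$, give
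\[
|U^h-u(t,x)|\les h^2(|x|+|t|)\jb{x/\jb t}^{-2}\les h^2\jb t\,\jb{x/\jb t}^{-1}\qquad\text{on }\Omega.
\]
On $\{|x|\ge h^{-3}\}$, both $Z$ and $u$ are $O(h^K\jb x^{-1})$ for every $K$, by \eqref{ptw} and Lemma~\ref{LEM:wt}. Both bounds in \eqref{app2} follow.
\end{proof}

\subsection{Long-wave limit on the optimal time scale}\label{SUB:sharp}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}~\textup{(i)}]
Fix $t$, and write $d=d^h(t)$ and $\eta=\jb t\delta$. By Lemma~\ref{LEM:KL1} and \eqref{sample}, $\|d\|_{H^1(h\Z)}\les1$. So we may assume that $\eta$ is small. Then $h$ is small and $|t|\le h^{-2}$. Since $\gamma^h$ is bounded, \eqref{defg} shows that the unscaled solution satisfies
\begin{equation}\label{zg}
z(s,m)=h^2\gamma^h(t,hm)\big(1+O(h^2)\big).
\end{equation}
By \eqref{zg} and Proposition~\ref{PROP:app}, Lemma~\ref{LEM:forced} applies with
\[
\rho\les h^{\frac32},\qquad D\les h^{\frac32}\delta+|s|h^{\frac{17}2}\les h^{\frac32}\delta,\qquad|s|\rho D\les\eta.
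\]
Together with \eqref{app2} and \eqref{zg}, it gives
\[
d(2hn)=-h^{-2}(g_n+\Delta\phi_n)+O(\eta),\qquad\|g\|_{\ell^2}\les h^{\frac32}\eta,\qquad\|\phi\|_{\ell^\infty}\les\eta.
\]
By the Cauchy-Schwarz inequality and summation by parts, every $\psi\in\Sw(\R)$ satisfies
\begin{equation}\label{test}
\Big|h\sum_n\psi(2hn)\,d(2hn)\Big|\les\eta\|\psi\|_{W^{2,1}(\R)}.
\end{equation}

Given $\ld_0\in h\Z$, take $\psi=\theta^{-1}\chi((\cdot-\ld_0)/\theta)$ with $\theta=\eta^{2/5}\in[h,1]$. Then $h\sum_n\psi(2hn)\sim1$. Since $|d(\ld)-d(\ld_0)|\les|\ld-\ld_0|^{1/2}$, we conclude from \eqref{test} that
\[
|d(\ld_0)|\les\theta^{\frac12}+\eta\theta^{-2}\les\eta^{\frac15}.
\]

For the $L^2$ bound, take $\psi=u(t,\cdot-6h^{-2}t)$, so that
\[
\|d\|_{L^2(h\Z)}^2=\|\gamma^h(t)\|_{L^2(h\Z)}^2-\|\psi\|_{L^2(h\Z)}^2-2h\sum_{m\in\Z}\psi(hm)\,d(hm).
\]
By \eqref{zg}, $\|\gamma^h(t)\|_{L^2(h\Z)}^2=h^{-3}H(z)+O(h^2)$. Conservation of $H$ and of $\|u\|_{L^2}$ then shows that the two squared norms on the right both equal $\|u_0\|_{L^2}^2+O(h+\delta)$. Lemma~\ref{LEM:wt} and the Cauchy-Schwarz inequality give $\|\psi\|_{W^{2,1}}\les\jb t^{1/2}$. So the even $m$ contribute $O(\jb t^{3/2}\delta)$, by \eqref{test}. The contribution of the odd $m$ differs from this by $O(h)$, because $\psi$ and $d$ are bounded in $H^1(h\Z)$.
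\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}~\textup{(ii)}]
Here $u(t,x)=u_0(x-t)$. Let $k=1+\nu$, and define $\mathsf r,\mathsf b$ by \eqref{rb} with
\[
f^h=\log(1+\zeta),\qquad\zeta=e^{-khm+2s\sinh kh}.
\]
Both $\ds^2f^h$ and $e^{2\mathsf r}-1$ equal $4\sinh^2(kh)\,\zeta(1+\zeta)^{-2}$. By \eqref{res}, we obtain an exact solution of \eqref{toda}, which is Toda's soliton. Taylor's formula gives
\[
\gamma^h(t,\ld)=k^2u_0\big(k(\ld-6h^{-2}t-c_ht)\big)+O(h^2),\qquad c_h=\frac6{h^2}\Big(\frac{\sinh kh}{kh}-1\Big),
\]
with the error measured in $H^1(h\Z)$, uniformly in $t$. So \eqref{hyp} holds and $\delta\sim\nu$. Moreover, $c_h=k^2+\frac1{20}k^4h^2+O(h^4)$, so $2\le(c_h-1)/\nu\le3$ when $h^2\le\nu\ll1$. At $t=\nu^{-1}$, the crests of the two waves are therefore at distance at least $2$. Hence
\[
\|d^h(\nu^{-1})\|_{L^\infty(h\Z)}\ge u_0(0)-u_0(2)-O(h+\nu),
\]
which is bounded below when $\nu$ is small.
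\end{proof}

\end{document}
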